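\documentclass[11pt]{article}

\usepackage{amsfonts, amsmath, amsthm, amssymb}
\usepackage[british]{babel}
\usepackage{enumerate}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Funct}{Funct}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Frac}{Frac}

\newcommand{\mC}{\mathbb C}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\mV}{\mathbb V}
\newcommand{\gog}{\mathfrak g}
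\newcommand{\hgog}{\hat{\mathfrak g}}
\newcommand{\gom}{\mathfrak m}
\newcommand{\gop}{\mathfrak p}
\newcommand{\gosl}{\mathfrak{sl}}
\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\calE}{\mathcal E}
\newcommand{\calG}{\mathcal G}
\newcommand{\calK}{\mathcal K}
\newcommand{\calN}{\mathcal N}
\newcommand{\calO}{\mathcal O}
\newcommand{\calS}{\mathcal S}
\newcommand{\bl}{{\boldsymbol\lambda}}
\newcommand{\rs}{\mathrm{rs}}
\newcommand{\lra}{\longrightarrow}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{Local opers with $n$ singularities:\\ the endomorphism rings of Weyl modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For any simple Lie algebra and any number of singular points, we prove that the endomorphism ring of a Weyl module at the critical level is the normalisation of the ring of functions on the corresponding scheme of opers. With two singular points, the normalisation can be omitted exactly when the tensor product of the two representations is multiplicity free. Hence the theorem of Fortuna, Lombardo, Maffei and Melani for $\gosl(2)$ fails for every other simple Lie algebra. For $\gosl(2)$ we extend it to any number of points.
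\end{abstract}

\section*{Introduction}

Let $\gog$ be a complex simple Lie algebra. By a theorem of Feigin and Frenkel \cite{FF92}, the centre of the completed enveloping algebra of $\hgog$ at the critical level is the ring of functions on the space $\Op_1^*$ of opers on the punctured disc for the Langlands dual of $\gog$. A dominant integral weight $\lambda$ determines a Weyl module $\mV_1^\lambda$, induced from the irreducible $\gog$-module $V^\lambda$, and a scheme $\Op_1^\lambda\subset\Op_1^*$ of opers without monodromy. Frenkel and Gaitsgory \cite{FG6} proved that the action of the centre identifies $\Funct(\Op_1^\lambda)$ with $\End(\mV_1^\lambda)$; a second proof is given in \cite{FFRy}.

We study what becomes of this statement when there are several singular points which are allowed to collide. Let $A=\mC[[a_1,\dots,a_n]]$, and let $\hgog_n$ be the affine Lie algebra over $A$ built from functions of $t$ with poles at $a_1,\dots,a_n$. Given dominant integral weights $\bl=(\lambda_1,\dots,\lambda_n)$, we place $V^{\lambda_i}$ at $a_i$ and induce, obtaining a Weyl module $\mV_n^\bl$. Where the $a_i$ are distinct, the space $\Op_n^*$ of opers with $n$ singularities is a product of $n$ copies of $\Op_1^*$, and we let $\Op_n^\bl$ be the schematic closure of $\prod_i\Op_1^{\lambda_i}$ in $\Op_n^*$. The action of the centre gives an injective homomorphism
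\[
\calG_n:\Funct(\Op_n^\bl)\lra\End_{\hgog_n}(\mV_n^\bl).
\]

These objects were studied by Fortuna, Lombardo, Maffei and Melani \cite{FLMM} for $\gog=\gosl(2)$ and $n=2$, over $\mC[[a]]$ with $(a_1,a_2)=(0,a)$. They described the centre, proved that $\calG_2$ is an isomorphism \cite[Theorem 6.4]{FLMM}, and showed that the fibre of $\Op_2^{\lambda,\mu}$ at $a=0$ is a disjoint union of schemes $\Op_1^\nu$ \cite[Theorem 2.13]{FLMM}. They expected their results to hold for every $\gog$. For the centre this was confirmed, for all $\gog$ and $n$, by Casarin \cite{Ca}; see also \cite{CM}. The sequel \cite{FLMM2} computes the semi-infinite cohomology of $\mV_2^{\lambda,\mu}$ and, for $\gosl(2)$, the endomorphisms of the submodule generated by the highest weight vector. To our knowledge, the endomorphism ring of $\mV_n^\bl$ for $n\geq2$ has not been determined beyond the case of \cite{FLMM}. We determine it in all cases.

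\begin{theorem*}[Theorems \ref{thm:main} and \ref{thm:diagonal}]
For all $\gog$, $n$ and $\bl$, the map $\calG_n$ identifies $\End_{\hgog_n}(\mV_n^\bl)$ with the normalisation of $\Funct(\Op_n^\bl)$. The reduced fibre of $\Op_n^\bl$ at $a_1=\dots=a_n=0$ is the disjoint union of the schemes $\Op_1^\nu$ such that $V^\nu$ occurs in $V^{\lambda_1}\otimes\dots\otimes V^{\lambda_n}$.
\end{theorem*}

The normalisation cannot be omitted, and with two singularities its effect can be described exactly.

\begin{theorem*}[Theorem \ref{thm:two}]
Let $n=2$, work over $\mC[[a]]$, and let $m_\nu$ be the multiplicity of $V^\nu$ in $V^\lambda\otimes V^\mu$. Then $\Op_1^\nu$ has multiplicity $m_\nu$ in the fibre of $\Op_2^{\lambda,\mu}$ at $a=0$, whereas the fibre of $\Spec\End_{\hgog_2}(\mV_2^{\lambda,\mu})$ consists of $m_\nu$ disjoint reduced copies of each $\Op_1^\nu$. The map $\calG_2$ is an isomorphism if and only if $m_\nu\leq1$ for all $\nu$.
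\end{theorem*}

Every $\gog$ of rank at least two has tensor products with multiplicities, so the expected generalisations of \cite[Theorems 2.13 and 6.4]{FLMM} are false for all such $\gog$. In rank one, on the other hand, multiplicities in products of three or more factors do no harm.

\begin{theorem*}[Theorem \ref{thm:sl2}]
If $\gog=\gosl(2)$, then $\calG_n$ is an isomorphism for all $n$ and $\bl$, and $\Op_n^\bl$ is normal and flat over $A$.
\end{theorem*}

Following \cite{FLMM}, we compare what happens away from the diagonals with what happens along them. The additional observation is that, for two points at distance $a$, a central element of negative degree acts on the Weyl module by an operator divisible by a power of $a$. After division these operators specialise, at $a=0$, to the Gaudin Hamiltonians of Feigin, Frenkel and Reshetikhin \cite{FFRe}. Their spectrum is simple by a theorem of Rybnikov \cite{Ry}, and this forces the endomorphism ring to be normal. Its integrality over the centre comes from a version in families of the freeness theorem of Eisenbud and Frenkel \cite[Appendix]{Mu}. For $\gosl(2)$ we also use the description of fusion products due to B.~Feigin and E.~Feigin \cite{FeFe}.

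One question about the geometry of $\Op_n^\bl$ is left open. We show that it can be normal only if all the products $V^{\lambda_i}\otimes V^{\lambda_j}$ with $i\neq j$ are multiplicity free (Proposition \ref{prop:pairs}). When $n\geq3$ and $\gog\neq\gosl(2)$, we do not know whether this condition is sufficient.

\medskip

Section \ref{sec:prelim} fixes notation and contains a lemma of commutative algebra, and Section \ref{sec:opers} introduces $\Op_n^\bl$. In Section \ref{sec:weyl} we give a formula for the action of the centre on $\mV_n^\bl$ and prove the freeness result. Section \ref{sec:gaudin} treats the collision of two points. The first two theorems above are proved in Section \ref{sec:end}, and the third in Section \ref{sec:sl2}.

\section{Algebraic preliminaries}\label{sec:prelim}

We will change the base ring often. A \emph{pointed ring} is a commutative $\mC$-algebra $A$ with distinguished elements $a_1,\dots,a_n$, that is, an algebra over $A_0=\mC[a_1,\dots,a_n]$. We set
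\[
\varphi(t)=\prod_i(t-a_i),\qquad \Delta=\prod_{i<j}(a_i-a_j),\qquad \gom=(a_1,\dots,a_n).
\]
Over $A_0$ our constructions are graded, with the $a_i$ and the coordinates $t,u$ in degree $-1$. Unadorned tensor products are over $\mC$.

\subsection{Laurent series with $n$ poles}

Let $R=A[t,\varphi^{-1}]$, and let $R_-\subset R$ consist of the functions vanishing at $t=\infty$. Let $\Res:R\to A$ be the coefficient of $t^{-1}$ in the expansion at infinity, which is the sum of the residues at the $a_i$. The elements
\[
e_{mn+i}=t^i\varphi^m\qquad(m\in\mZ,\ 0\leq i<n)
\]
form an $A$-basis of $R$. The $e_k$ with $k\geq0$ span $A[t]$, and those with $k<0$ span $R_-$. For an $A$-module $M$ put
\[
\calO(M)=\varprojlim_m M[u]/\varphi(u)^mM[u],\qquad \calK(M)=\calO(M)[\varphi(u)^{-1}].
\]
An element of $\calK(M)$ is a series $\sum_{k\geq k_0}w_ke_k(u)$ with uniquely determined coefficients $w_k\in M$. The residue extends to a map $\calK(M)\to M$ vanishing on $\calO(M)$. For $M=A$ we write simply $\calO$ and $\calK$, in either variable, so that $\calK=R_-\oplus\calO$.

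Write $(\varphi(t)-\varphi(u))/(t-u)=\sum_{i<n}\psi_i(t)u^i$, where $\psi_i$ is monic of degree $n-1-i$ in $t$. Then $t-u$ is invertible in $\calO(R)$, and
\begin{equation}\label{eq:kernel}
\frac1{t-u}=\sum_{k\geq0}e_k^*(t)\,e_k(u),\qquad e^*_{mn+i}=\psi_i\,\varphi^{-m-1}.
\end{equation}
The $e_k^*$ form another basis of $R_-$.

A partition of $\{1,\dots,n\}$ into blocks $b$ is \emph{separated} if $a_i-a_j$ is invertible whenever $i$ and $j$ lie in different blocks. A subscript $b$ will denote an object built from the points $a_i$ with $i\in b$. By the Chinese remainder theorem, a separated partition gives
\begin{equation}\label{eq:crt}
\calO(M)=\prod_b\calO_b(M),\qquad\calK(M)=\prod_b\calK_b(M),\qquad\Res=\sum_b\Res_b.
\end{equation}
We say that $A$ is \emph{split} if there is a separated partition such that the $a_i$ with $i\in b$ have a common value $z_b$. In this case $\calK_b(M)=M((u-z_b))$. Fields are split, and so are pointed rings in which $\Delta$ is invertible.

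\subsection{Checking normality and integrality}

\begin{definition}
A pointed ring $A$ is \emph{admissible} if it is a noetherian factorial domain, $A/\gom=\mC$, and the elements $a_i-a_j$ with $i<j$ are nonzero and pairwise coprime.
\end{definition}

The examples of interest are $A_0$, its completion $\mC[[a_1,\dots,a_n]]$, and the ring $\mC[[a]]$ with $(a_1,a_2)=(0,a)$.

\begin{lemma}\label{lem:algebra}
Let $A$ be admissible, let $P$ be a polynomial ring over $A$ in any set of variables, and let $\calE$ be a commutative domain containing $P$.
\begin{enumerate}[\indent a)]
\item If $\calE[\Delta^{-1}]$ is normal and $\calE/\pi\calE$ is reduced for every prime factor $\pi\in A$ of $\Delta$, then $\calE$ is normal.
\item If $\calE$ has finite rank over $P$ and is a submodule of a free $P$-module $F$, then $\calE$ lies in a free direct summand of $F$ of finite rank, and is integral over $P$.
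\end{enumerate}
\end{lemma}

\begin{proof}
a) An element of $\Frac\calE$ which is integral over $\calE$ can be written as $y/\delta$, where $y\in\calE$ and $\delta$ is a product of prime factors of $\Delta$. Take the number of factors to be minimal. An equation of integral dependence shows that a power of $y$ lies in $\delta\calE$. If $\pi$ is one of the factors, then $y\in\pi\calE$ because $\calE/\pi\calE$ is reduced, and this contradicts minimality. So $\delta=1$.

b) A maximal linearly independent subset of $\calE$ involves finitely many basis vectors of $F$. Their span contains a nonzero multiple of each element of $\calE$, hence contains $\calE$. For every prime element $\varpi$ of $P$, the module $P_{(\varpi)}\otimes_P\calE$ is therefore finite over the discrete valuation ring $P_{(\varpi)}$. Thus the minimal polynomial over $\Frac P$ of any element of $\calE$ has its coefficients in $\bigcap_\varpi P_{(\varpi)}$. This intersection is $P$, since $P$ is factorial.
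\end{proof}

\section{Opers}\label{sec:opers}

Let $\ell$ be the rank of $\gog$ and let $d_1\leq\dots\leq d_\ell$ be the degrees of the basic invariant polynomials. Their sum is the dimension of a Borel subalgebra.

\subsection{The scheme $\Op_1^\lambda$}

An oper on the punctured disc for the Langlands dual Lie algebra has a unique representative $\frac d{du}+p_{-1}+\sum_jv_j(u)p_j$, where $p_{-1}+\sum_j\mC p_j$ is the Kostant slice \cite[Section 4.2]{Fr}. We therefore identify $\Op_1^*$ with the space of $\ell$-tuples of Laurent series $(v_j)$. The conditions $v_j\in u^{-d_j}\mC[[u]]$ define the subscheme $\Op_1^\rs$ of opers with regular singularity.

For a dominant integral weight $\lambda$, let $\Op_1^\lambda$ be the scheme of $\lambda$-regular opers, and put $Z^\lambda=\Funct(\Op_1^\lambda)$. It is obtained from $\Op_1^\rs$ by fixing the residue, which takes $\ell$ equations, and by imposing one further equation for each positive root. We use the following properties; see \cite[Section 2.9]{FG2} and \cite{FG6}.
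\begin{itemize}
\item[O1:] The $\Op_1^\lambda$ are pairwise disjoint closed subschemes of $\Op_1^\rs$.
\item[O2:] $Z^\lambda$ is a polynomial ring.
\item[O3:] For $N$ large, $\Op_1^\lambda$ is the inverse image of a subvariety of codimension $\sum_jd_j$, hence of dimension $N\ell$, in the affine space $\bigoplus_ju^{-d_j}\mC[[u]]/u^N\mC[[u]]$.
\end{itemize}

\subsection{The scheme $\Op_n^\bl$}

Over a pointed ring $A$, the space of opers with $n$ singularities is the functor $\Op_n^*(A')=\calK(A')^\ell$ on $A$-algebras \cite{FLMM,Ca}. Let $\Op_n^\rs$ be the closed subscheme given by $v_j\in\varphi^{-d_j}\calO(A')$. Writing $v_j=\sum_kc_{j,k}e_k$, we have
\[
\Funct(\Op_n^\rs)=A[c_{j,k}:k\geq-nd_j].
\]
The coefficients of the regular parts of the $v_j$ generate the subrings
\[
P=A[c_{j,k}:k\geq0],\qquad P_N=A[c_{j,k}:0\leq k<Nn].
\]
If $\Delta$ is invertible, expansion at the points $a_i$ identifies $\Op_n^\rs$ with $\Spec A\times(\Op_1^\rs)^n$.

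\begin{definition}
Let $A$ be admissible. The scheme $\Op_n^\bl$ is the schematic closure of $\Spec A[\Delta^{-1}]\times\prod_i\Op_1^{\lambda_i}$ in $\Op_n^\rs$, or equivalently in $\Op_n^*$. We write $\calB=\Funct(\Op_n^\bl)$, and $\calB_N$ for the $A$-subalgebra generated by the $c_{j,k}$ with $k<Nn$.
\end{definition}

\begin{lemma}\label{lem:B}
The ring $\calB$ is a domain and $\calB[\Delta^{-1}]$ is normal. For $N$ large, $\calB$ is the polynomial ring over $\calB_N$ in the variables $c_{j,k}$ with $k\geq Nn$, and $\Frac\calB_N$ has transcendence degree $Nn\ell$ over $\Frac A$.
\end{lemma}

\begin{proof}
By definition $\calB$ is a subring of $\calB[\Delta^{-1}]=A[\Delta^{-1}]\otimes\bigotimes_iZ^{\lambda_i}$, which is a normal domain by O2. The $c_{j,k}$ with $k<Nn$ are coordinates on the space of truncations modulo $\varphi^N\calO$. Once $\Delta$ is inverted, this space is the product of $n$ copies of the affine space in O3. Hence the ideal of $\prod_i\Op_1^{\lambda_i}$ is generated by polynomials in these coordinates, and they define a subscheme of relative dimension $Nn\ell$. The second statement follows.
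\end{proof}

\section{Weyl modules and the action of the centre}\label{sec:weyl}

In this section we define the Weyl modules over any pointed ring and write down the action of the centre on their generating vectors. We first recall the case of one singularity. We write $x[-k]$ for $xt^{-k}$, and $Y(S,u)$ for the field attached to a vector $S$ of the vacuum module $U(t^{-1}\gog[t^{-1}])$ at the critical level.

\begin{theorem}[{\cite{FF92}, \cite[Section 4.3]{Fr}, \cite[Theorem 1]{FG6}}]\label{thm:one}
There are vectors $S_1,\dots,S_\ell$ in the vacuum module with the following properties.
\begin{enumerate}[\indent a)]
\item $S_j$ is a linear combination of words $x_1[-k_1]\cdots x_r[-k_r]$ with $k_1+\dots+k_r=d_j$. The words with $r=d_j$ define a polynomial $\Phi_j\in S(\gog)$, and $\Phi_1,\dots,\Phi_\ell$ freely generate $S(\gog)^\gog$.
\item The Feigin--Frenkel isomorphism sends the series $v_j(u)$ to $Y(S_j,u)$.
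\item Through this isomorphism, $\Funct(\Op_1^*)$ acts on $\mV_1^\nu$ via its quotient $Z^\nu$, and $Z^\nu\to\End_{\hgog}(\mV_1^\nu)$ is an isomorphism.
\end{enumerate}
\end{theorem}

\subsection{Factorisation}

Let $\kappa$ be the Killing form. The $A$-Lie algebra $\hgog_n=\gog\otimes R\oplus A\,C$ has central element $C$ and bracket
\[
[xf,yg]=[x,y]fg+\Res(f'g)\,\kappa(x,y)\,C.
\]
Let $V=V^{\lambda_1}\otimes\dots\otimes V^{\lambda_n}$, and let $x^{(i)}$ denote the action of $x\in\gog$ on the $i$-th factor. The subalgebra $\hgog_n^+=\gog\otimes A[t]\oplus A\,C$ acts on $A\otimes V$ by $xf\mapsto\sum_if(a_i)x^{(i)}$ and $C\mapsto-\frac12$.

\begin{definition}
The \emph{Weyl module} is $\mV_n^\bl=\Ind_{\hgog_n^+}^{\hgog_n}(A\otimes V)$. We abbreviate it to $\mV$ or $\mV_A$, and we write $\calE$ or $\calE_A$ for $\End_{\hgog_n}(\mV_A)$.
\end{definition}

The subspace $\gog_-=\gog\otimes R_-$ is a Lie subalgebra, and $\mV=U(\gog_-)\otimes V$ by the Poincar\'e--Birkhoff--Witt (PBW) theorem. Thus $\mV$ is free over $A$ and commutes with base change, and a homomorphism $A\to A'$ induces $\calE_A\to\calE_{A'}$. If $A$ is a domain and $A'$ is a localisation of $A$, then $\calE_{A'}=A'\otimes_A\calE_A$, because $\mV$ is generated by the finite-dimensional space $V$.

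Each vector of $\mV$ is killed by $\gog\otimes\varphi^mA[t]$ for $m$ large. So the action extends to $\gog\otimes\calK$, and the extended action still commutes with $\calE$.

\begin{lemma}\label{lem:factor}
\begin{enumerate}[\indent a)]
\item For a separated partition, $\mV$ is the tensor product over $A$ of the Weyl modules $\mV_b$, with $\gog\otimes\calK_b$ acting on the factor $\mV_b$.
\item Let $A$ be split, and put $M_b^\nu=\Hom_\gog(V^\nu,\bigotimes_{i\in b}V^{\lambda_i})$. Then
\begin{equation}\label{eq:split}
\calE_A=A\otimes\bigotimes_b\Big(\prod_\nu Z^\nu\otimes\End(M_b^\nu)\Big).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:crt}, $\hgog_n$ acts on $\bigotimes_b\mV_b$, and the identity of $V$ extends to a morphism $\mV\to\bigotimes_b\mV_b$. On the graded modules of the PBW filtrations it is induced by the isomorphism $\calK/\calO\simeq\bigoplus_b\calK_b/\calO_b$. This proves a).

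In the split case $\mV_b=A\otimes\bigoplus_\nu\mV_1^\nu\otimes M_b^\nu$, in the coordinate $t-z_b$. By O1 and Theorem \ref{thm:one} c), there are no nonzero morphisms between the $\mV_1^\nu$ for different $\nu$. If $W$ is a finitely generated module over a $\mC$-algebra and $W'$ is a vector space, then $\Hom(W,W\otimes W')=\End(W)\otimes W'$. Applying this to one factor at a time gives b).
\end{proof}

The centre of the ring \eqref{eq:split} is the ring of functions on
\begin{equation}\label{eq:support}
\Spec A\times\prod_b\Big(\coprod_{\nu\,:\,M_b^\nu\neq0}\Op_1^\nu\Big).
\end{equation}
By O1 and \eqref{eq:crt}, this is a closed subscheme of $\Op_n^\rs$.

\subsection{The action of the centre}

For $x\in\gog$ and $k\geq1$ we define, using \eqref{eq:kernel},
\[
x_k^+(u)=x\otimes(t-u)^{-k}\in\calO(\gog_-),\qquad x_k^-(u)=-\sum_i\frac{x^{(i)}}{(a_i-u)^k}\in\End(V)\otimes A[u,\varphi(u)^{-1}].
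\]
To a word $S$ in the symbols $x[-k]$ we attach a series $\Theta_S(u)\in\calK(\Hom_A(A\otimes V,\mV))$. For the empty word it is the inclusion, and in general
\begin{equation}\label{eq:theta}
\Theta_{x[-k]S}(u)=x_k^+(u)\circ\Theta_S(u)+\Theta_S(u)\circ x_k^-(u).
\end{equation}
This is a normally ordered product of fields with $n$ singularities, as in \cite{Ca}, evaluated on $V$. We fix expressions for the $S_j$ as in Theorem \ref{thm:one} a), and define $\Theta_{S_j}$ by linearity. The series $\varphi(u)^{d_j}\Theta_{S_j}(u)$ has no poles.

\begin{proposition}\label{prop:omega}
For every pointed ring $A$ there is a homomorphism of $A$-algebras $\omega:\Funct(\Op_n^\rs)\to\calE_A$, compatible with base change, such that
\[
\sum_k\omega(c_{j,k})|_V\;e_k(u)=\Theta_{S_j}(u).
\]
If $A$ is split, $\omega$ is the restriction of functions to \eqref{eq:support}; in particular its image is the centre of $\calE_A$.
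\end{proposition}

\begin{proof}
Let $A$ be split and fix a block $b$. Write $Y_b(S)$ for the field $Y(S,u-z_b)$ acting on the factor $\mV_b$. We claim that, for $v\in A\otimes V$, the component of $\Theta_S(u)v$ in $\mV((u-z_b))$ is $Y_b(S)v$.

Let $x_b^+$ and $x_b^-$ be the parts of $Y_b(x[-k])$ involving, respectively, the non-negative and the negative powers of $u-z_b$. By the definition of the normally ordered product,
\[
Y_b(x[-k]S)=x_b^+\,Y_b(S)+Y_b(S)\,x_b^-.
\]
Expanded in powers of $u-z_b$, the series $x_k^+(u)$ acts on $\bigotimes_c\mV_c$ as $x_b^++X$. Here $X$ is the sum, over the blocks $c\neq b$, of the expansions of $x\otimes(t-u)^{-k}$ at $t=z_c$. The series $X$ acts on the other factors, so it commutes with $Y_b(S)$. Its coefficients are regular at $t=z_c$, so $Xv=\sum_{i\notin b}(a_i-u)^{-k}x^{(i)}v$. Since $x_b^-v=-\sum_{i\in b}(a_i-u)^{-k}x^{(i)}v$, we get $x_k^-(u)v=(x_b^--X)v$. By induction on the length of $S$, the component of $\Theta_{x[-k]S}(u)v$ is
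\[
(x_b^++X)\,Y_b(S)v+Y_b(S)\,(x_b^--X)v=Y_b(x[-k]S)v.
\]
This proves the claim, and with Theorem \ref{thm:one} it proves the proposition for split $A$.

The ring $A_0[\Delta^{-1}]$ is split and $\mV_{A_0}$ is torsion-free. It follows that, over $A_0$, the coefficients of the $\Theta_{S_j}$ are $\hgog_n^+$-equivariant and extend to commuting endomorphisms of $\mV$. This defines $\omega$ over $A_0$, and over any $A$ by base change.
\end{proof}

\begin{remark}
The isomorphisms between $\Funct(\Op_n^*)$ and the centre of the completed enveloping algebra constructed in \cite[Theorem 5.2]{FLMM} and \cite{Ca} are compatible with factorisation. So the action on $\mV$ which they define agrees with $\omega$ after inverting $\Delta$, and hence agrees with $\omega$. We do not need these isomorphisms in the proofs.
\end{remark}

\begin{corollary}\label{cor:generic}
If $A$ is admissible, $\omega$ induces an injection $\calG_n:\calB\to\calE$ which becomes an isomorphism after inverting $\Delta$. In particular $\calE$ is a commutative domain.
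\end{corollary}

\begin{proof}
The ring $\calE$ is torsion-free, and $\calE[\Delta^{-1}]=A[\Delta^{-1}]\otimes\bigotimes_iZ^{\lambda_i}$ by \eqref{eq:split}. By Proposition \ref{prop:omega}, the kernel of $\omega$ is the ideal of the schematic closure $\Op_n^\bl$.
\end{proof}

From now on we regard $\calB$ as a subring of $\calE$.

\subsection{Freeness over the regular coefficients}

The next proposition adapts the argument of Eisenbud and Frenkel \cite[Appendix]{Mu} to moving points.

\begin{proposition}\label{prop:free}
For every pointed ring $A$, the Weyl module $\mV$ is free over $P$.
\end{proposition}

\begin{proof}
It suffices to treat $A=A_0$. Let $\{x_\alpha\}$ be a basis of $\gog$ and put $\xi_{\alpha,k}=x_\alpha\otimes e_k^*$. The graded module of the PBW filtration of $\mV$ is $\calS\otimes V$, where $\calS=A[\xi_{\alpha,k}:k\geq0]$. We call the polynomial degree in the $\xi_{\alpha,k}$ the \emph{order}.

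Substitute $\sum_k\xi_{\alpha,k}e_k(u)$ for $x_\alpha$ in $\Phi_j$, and let $\sigma_{j,k}\in\calS$ be the coefficient of $e_k(u)$ in the result. By \eqref{eq:kernel} and \eqref{eq:theta}, for $k\geq0$ the operator $\omega(c_{j,k})$ sends $v\in V$ to $\sigma_{j,k}\otimes v$ plus terms of order less than $d_j$. As it commutes with $\gog_-$, it raises the order by at most $d_j$ and induces multiplication by $\sigma_{j,k}$ on $\calS\otimes V$. It is therefore enough to find a set $H$ of monomials which is a basis of $\calS$ over $P$, where $c_{j,k}$ acts as $\sigma_{j,k}$. Indeed, by induction on the order, the products of $H$ with a basis of $V$ then lift to a $P$-basis of $\mV$.

Let $\calS_N=A[\xi_{\alpha,k}:k<Nn]$. Reduction modulo $\varphi(u)^N$ shows that $P_N$ maps to $\calS_N$. Modulo $\gom$ we have $e_k(u)=u^k$, so the $\sigma_{j,k}$ with $k<Nn$ become the equations of the jet scheme $\calN_N$ of $\mC[u]/(u^{Nn})$-points of the nilpotent cone. By \cite[Theorem 0.1, Propositions 1.4 and 1.5, and Appendix]{Mu}, these equations form a regular sequence, and $\calN_N$ is reduced and irreducible. The image of $\calN_{N+1}\to\calN_N$ contains the jets of the smooth locus, so $\Funct(\calN_N)\to\Funct(\calN_{N+1})$ is injective. We can thus choose sets of monomials $H_1\subset H_2\subset\cdots$, with $H_N\subset\calS_N$ mapping to a basis of $\Funct(\calN_N)$.

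Since the $\sigma_{j,k}$ form a homogeneous regular sequence modulo $\gom$, the multiplication map $P_N\otimes\mC H_N\to\calS_N$ is bijective modulo $\gom$. Give $c_{j,k}$ order $d_j$. In each order this is a map of free $A_0$-modules of finite rank, and it is homogeneous for the grading in which $\deg\xi_{\alpha,k}=k+1$ and $\deg c_{j,k}=k+d_j$. By the graded Nakayama lemma it is bijective. We take $H=\bigcup_NH_N$.
\end{proof}

\section{The Gaudin algebra along a diagonal}\label{sec:gaudin}

In this section we determine which endomorphisms at the generic point of a diagonal extend to a neighbourhood of it.

\subsection{The Gaudin algebra}

Let $W$ be the tensor product of two irreducible finite-dimensional $\gog$-modules. The assignment
\[
x[-k]\longmapsto\frac{x^{(1)}}{u^k}+\frac{x^{(2)}}{(u-1)^k}
\]
defines a homomorphism from $U(t^{-1}\gog[t^{-1}])$ to the algebra of rational functions with values in $\End(W)$. Let $S_j^W(u)$ be the image of $S_j$. The values of these functions generate a commutative subalgebra of $\End_\gog(W)$, the \emph{Gaudin algebra} of $W$ at the points $0$ and $1$ \cite{FFRe}. As these points are real, the following result applies. In type $A$ it is due to Mukhin, Tarasov and Varchenko \cite{MTV}.

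\begin{theorem}[{Rybnikov \cite[Corollary 3.4]{Ry}}]\label{thm:ryb}
The Gaudin algebra acts diagonalisably, with one-dimensional joint eigenspaces, on the space of highest weight vectors of $W$. Equivalently, it is a semisimple maximal commutative subalgebra of $\End_\gog(W)$.
\end{theorem}

\subsection{Dividing central elements by $a$}

In this subsection $n=2$, $A=\mC[a]$ and $(a_1,a_2)=(0,a)$. Put $M^\nu=\Hom_\gog(V^\nu,V^{\lambda_1}\otimes V^{\lambda_2})$ and $m_\nu=\dim M^\nu$. Let $\calA\subset\End_\gog(V)=\prod_\nu\End(M^\nu)$ be the transpose of the Gaudin algebra of $V^*$. By Theorem \ref{thm:ryb}, $\calA=\prod_\nu\calA^\nu$, where $\calA^\nu\simeq\mC^{m_\nu}$ consists of the diagonal matrices in some basis of $M^\nu$. By \eqref{eq:split}, $\calA$ is a subalgebra of $\End_{\hgog_2}(\mV/a\mV)=\prod_\nu Z^\nu\otimes\End(M^\nu)$.

\begin{proposition}\label{prop:eta}
For $1\leq j\leq\ell$ and $m\geq0$, the element
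\[
\eta_{j,m}=a^{\,d_j-m-1}\,\omega\big(\Res(u^mv_j(u))\big)
\]
of $\calE[a^{-1}]$ lies in $\calE$. The reductions of these elements modulo $a$ generate $\calA$.
\end{proposition}

\begin{proof}
Grade $\mV$ with $V$ in degree $0$. The series $\Theta_{S_j}(u)$ has degree $d_j$, so $\omega(\Res(u^mv_j))$ has degree $d_j-m-1$, and $\eta_{j,m}$ has degree $0$.

Let $\varepsilon:\mV=U(\gog_-)\otimes V\to A\otimes V$ be the augmentation. The $e_k$ with $k<0$ have positive degree, so $\ker\varepsilon$ has an $A$-basis of vectors of positive degree. Since $\deg a=-1$, the degree $0$ part of $\mV[a^{-1}]$ is contained in $V\oplus a\ker\varepsilon$. Hence $\eta_{j,m}$ maps $V$ into $\mV$, and so lies in $\calE$. Moreover, modulo $a$ it is the endomorphism induced by $\varepsilon\,\eta_{j,m}|_V\in\End_\gog(V)$.

This last operator does not depend on $a$, so it equals the value of $\Res(u^m\,\varepsilon\,\Theta_{S_j}(u))$ at $a=1$. For a word $S=x_1[-k_1]\cdots x_r[-k_r]$, formula \eqref{eq:theta} gives
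\[
\varepsilon\,\Theta_S(u)=(x_r)^-_{k_r}(u)\cdots(x_1)^-_{k_1}(u).
\]
Transposition reverses the order of the factors, and the transpose of $-x^{(i)}$ is the operator $x^{(i)}$ on $V^*$. So, at $a=1$, the transpose of $\varepsilon\,\Theta_{S_j}(u)$ is $(-1)^{d_j}S_j^{V^*}(u)$. This rational function vanishes at infinity. Its residues against the $u^m$ are the coefficients of its expansion there, and they span the same space as its values.
\end{proof}

\subsection{The generic point of a diagonal}\label{ssec:generic}

Let now $n$ be arbitrary, let $A$ be admissible, and let $\pi$ be a prime factor of $\Delta$. It divides exactly one of the differences $a_i-a_j$ with $i<j$, and we renumber the points so that this is $a_1-a_2$. Let $A'=A_{(\pi)}$ and let $\Bbbk$ be its residue field. The partition $\{1,2\},\{3\},\dots,\{n\}$ is separated over $A'$. With $M^\nu$ and $\calA^\nu$ as above, \eqref{eq:split} reads
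\[
\calE_\Bbbk=\prod_{\nu\,:\,m_\nu>0}Z_\Bbbk^\nu\otimes\End(M^\nu),\qquad\text{where }Z_\Bbbk^\nu=\Bbbk\otimes Z^\nu\otimes Z^{\lambda_3}\otimes\dots\otimes Z^{\lambda_n}.
\]

\begin{proposition}\label{prop:fibre}
The map $\calE\to\calE_\Bbbk$ has kernel $\pi\calE$. It induces an isomorphism
\[
\calE_{A'}/\pi\calE_{A'}\simeq\prod_{\nu\,:\,m_\nu>0}Z_\Bbbk^\nu\otimes\calA^\nu,
\]
under which the image of $A'\otimes_A\calB$ is $\prod_\nu Z_\Bbbk^\nu\otimes1$. In particular $\calE/\pi\calE$ is reduced.
\end{proposition}

\begin{proof}
Since $\mV$ is free, $\mV/\pi\mV$ embeds in $\mV_\Bbbk$. An endomorphism in the kernel therefore maps $\mV$ into $\pi\mV$, and can be divided by $\pi$.

Let $I$ be the image of $\calE_{A'}=A'\otimes_A\calE$ in $\calE_\Bbbk$. By Proposition \ref{prop:omega}, the image of $A'\otimes_A\calB$ is the centre $\prod_\nu Z_\Bbbk^\nu$. After translating $t$ by $a_1$, the factor $\mV_{\{1,2\}}$ of $\mV_{A'}$ is the base change, along $a\mapsto a_2-a_1$, of the module of the previous subsection. So the $\eta_{j,m}$ act on $\mV_{A'}$ by Lemma \ref{lem:factor} a), and $I$ contains $\calA$. Hence $I$ contains $\prod_\nu Z_\Bbbk^\nu\otimes\calA^\nu$. This ring is the centraliser of $\calA$ in $\calE_\Bbbk$, and $I$ is commutative by Corollary \ref{cor:generic}, so equality holds.
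\end{proof}

\section{The endomorphism rings of Weyl modules}\label{sec:end}

Throughout this section $A$ is admissible.

\subsection{The normalisation of $\Op_n^\bl$}

\begin{theorem}\label{thm:main}
For all $\gog$, $n$ and $\bl$, the ring $\calE=\End_{\hgog_n}(\mV_n^\bl)$ is the integral closure of $\calB=\Funct(\Op_n^\bl)$ in its field of fractions. It is a finite module over $P$, and hence over $\calB$.
\end{theorem}

\begin{proof}
By Corollary \ref{cor:generic} we have $\calB\subset\calE\subset\calB[\Delta^{-1}]$, and $P\to\calB$ is injective by Proposition \ref{prop:free}. Lemma \ref{lem:B} and Proposition \ref{prop:fibre} verify the hypotheses of Lemma \ref{lem:algebra} a), so $\calE$ is normal.

Choose $N$ as in Lemma \ref{lem:B}. The finitely generated extensions $\Frac P_N\subset\Frac\calB_N$ of $\Frac A$ both have transcendence degree $Nn\ell$, so the second is finite over the first. Hence $\calB$ and $\calE$ have finite rank over $P$. Restriction to $V$ embeds $\calE$ in the $P$-module $F=\Hom_\mC(V,\mV)$, which is free by Proposition \ref{prop:free}. By Lemma \ref{lem:algebra} b), $\calE$ is integral over $P$. It is therefore the integral closure in $\Frac\calB$ of both $P$ and $\calB$.

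Finally, let $\tilde\calB_N$ be the integral closure of $P_N$ in $\Frac\calB_N$. It is finite over $P_N$, because $P_N$ is a noetherian normal domain of characteristic zero. The polynomial ring $\tilde\calB_N[c_{j,k}:k\geq Nn]$ is normal, is finite over $P$, and has fraction field $\Frac\calB$. So it equals $\calE$.
\end{proof}

\begin{proposition}\label{prop:pairs}
The following conditions are equivalent:
\begin{enumerate}[\indent a)]
\item $V^{\lambda_i}\otimes V^{\lambda_j}$ is multiplicity free for all $i\neq j$;
\item $\calG_n$ is an isomorphism outside a closed subset of $\Spec A$ of codimension at least two.
\end{enumerate}
In particular a) holds whenever $\calG_n$ is an isomorphism, that is, whenever $\Op_n^\bl$ is normal.
\end{proposition}

\begin{proof}
The $\calB$-module $\calE/\calB$ is finitely generated, so it is killed by a power of $\Delta$. Thus b) says that $A_{(\pi)}\otimes_A\calE/\calB=0$ for every prime factor $\pi$ of $\Delta$. This localisation is killed by a power of $\pi$, so it vanishes if and only if it vanishes modulo $\pi$. By Proposition \ref{prop:fibre}, this happens exactly when $m_\nu\leq1$ for all $\nu$, for the pair of points determined by $\pi$. Every pair arises from some $\pi$, since $a_i-a_j\in\gom$ is not a unit.
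\end{proof}

\subsection{The restriction to the diagonal}

\begin{theorem}\label{thm:diagonal}
The reduced scheme underlying $\Spec\calB/\gom\calB$ is $\coprod_\nu\Op_1^\nu$, where $\nu$ ranges over the weights such that $V^\nu$ occurs in $V$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:omega}, applied to $A/\gom=\mC$, the action of $\calB$ on $\mV/\gom\mV$ is a surjection $\calB/\gom\calB\to\prod_\nu Z^\nu$ onto a reduced ring. We must show that any $y\in\calB$ with $y\mV\subset\gom\mV$ is nilpotent in $\calB/\gom\calB$.

Let $F_0$ be a free summand of finite rank of $F=\Hom_\mC(V,\mV)$ which contains $\calE$. Then $y^r\in\calE\cap\gom^rF_0$ for all $r$. As $\calE$ is a finite $P$-module, the inclusion $\calE\subset F_0$ is obtained by flat base change from an inclusion of finite modules over some noetherian ring $P_N$. So the Artin--Rees lemma applies, and gives $y^r\in\gom\calE$ for $r$ large. Every prime of $\calB$ containing $\gom$ lies under a prime of $\calE$, by Theorem \ref{thm:main}, and hence contains $y$.
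\end{proof}

\subsection{The case of two singularities}

\begin{theorem}\label{thm:two}
Let $n=2$, $A=\mC[[a]]$ and $(a_1,a_2)=(0,a)$, and let $m_\nu$ be the multiplicity of $V^\nu$ in $V^\lambda\otimes V^\mu$.
\begin{enumerate}[\indent a)]
\item The $\calB$-algebra $\calE=\End_{\hgog_2}(\mV_2^{\lambda,\mu})$ is generated by the $\eta_{j,m}$, and $\calE/a\calE\simeq\prod_\nu(Z^\nu)^{m_\nu}$.
\item The local ring of $\Op_2^{\lambda,\mu}|_{a=0}$ at the generic point of a component $\Op_1^\nu$ has length $m_\nu$.
\item The following are equivalent: $\calG_2$ is an isomorphism; $\Op_2^{\lambda,\mu}$ is normal; $\Op_2^{\lambda,\mu}|_{a=0}$ is reduced; $m_\nu\leq1$ for all $\nu$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{thm:main} there is an $r$ with $a^r\calE\subset\calB$. The description of $\calE/a\calE$ is Proposition \ref{prop:fibre} with $A'=A$. If $\calB'$ is the $\calB$-algebra generated by the $\eta_{j,m}$, then Propositions \ref{prop:eta} and \ref{prop:fibre} give $\calE=\calB'+a\calE$. Iterating, $\calE=\calB'+a^r\calE=\calB'$. This proves a).

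Let $\gop\subset\calB$ be the ideal of $\Op_1^\nu$. By a) and O1, $(\calE/a\calE)_\gop=(\Frac Z^\nu)^{m_\nu}$ has length $m_\nu$. The module $Q=(\calE/\calB)_\gop$ is a quotient of $(\calE/a^r\calE)_\gop$, so it has finite length. In the exact sequence
\[
0\lra\ker(a:Q\to Q)\lra(\calB/a\calB)_\gop\lra(\calE/a\calE)_\gop\lra Q/aQ\lra0
\]
the outer terms then have equal lengths, and b) follows.

In c), the first two conditions are equivalent by Theorem \ref{thm:main}. The first implies the third by a), the third implies the fourth by b), and the fourth implies the first by Proposition \ref{prop:pairs}.
\end{proof}

\begin{remark}
Let $\rho$ be the half-sum of the positive roots. The module $V^\rho$ occurs $\ell$ times in $V^\rho\otimes\gog$. So, for every $\gog\neq\gosl(2)$, there are weights for which $\calB$ is not normal. For these weights $\calB$ and $\calE$ are not isomorphic even as abstract rings.
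\end{remark}

\section{The case of $\gosl(2)$}\label{sec:sl2}

In this section $\gog=\gosl(2)$, so weights are natural numbers and an oper is a single series $f=v_1$. We put $D=\prod_i(\lambda_i+1)$.

\subsection{Statement of the result and strategy of proof}

\begin{theorem}\label{thm:sl2}
Let $\gog=\gosl(2)$ and let $A$ be admissible. For all $n$ and $\bl$, the map $\calG_n$ is an isomorphism, and $\calB$ is a free $P$-module of rank $D$. In particular $\Op_n^\bl$ is normal and flat over $A$.
\end{theorem}

We construct $D$ elements of $\calB$ which form a basis of $\calE$ away from the diagonals, and then compare them with a second basis at the generic point of each diagonal. The comparison of determinants in codimension one is modelled on the proof of \cite[Theorem 4.1]{FeFe}.

\subsection{A basis away from the diagonals}

Write an oper with one regular singularity as $\sum_{k\geq-2}c_ku^k$. The scheme $\Op_1^\lambda$ is defined by $c_{-2}=\gamma_\lambda$, where $\gamma_\lambda=\lambda(\lambda+2)/4$, and by one equation in $c_{-1},\dots,c_{\lambda-1}$. This equation is homogeneous of degree $\lambda+1$ for $\deg c_k=k+2$, and $c_{-1}^{\lambda+1}$ appears in it with nonzero coefficient \cite[Section 2.3 and Lemma 2.9]{FLMM}. Each of its other monomials thus has at most $\lambda$ factors.

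When $\Delta$ is invertible, the universal oper on $\Spec A\times\prod_i\Op_1^{\lambda_i}$ has the form
\begin{equation}\label{eq:f}
f=\sum_i\Big(\frac{\gamma_{\lambda_i}}{(u-a_i)^2}+\frac{h_i}{u-a_i}\Big)+\sum_{k\geq0}c_{1,k}\,e_k(u).
\end{equation}
We call the total degree in $h_1,\dots,h_n$ the \emph{$h$-degree}. For any pointed ring we set
\[
T=A[h_1,\dots,h_n]/(h_1^{\lambda_1+1},\dots,h_n^{\lambda_n+1}).
\]

\begin{lemma}\label{lem:monomials}
Let $A$ be a pointed ring in which $\Delta$ is invertible. The monomials $h_1^{l_1}\cdots h_n^{l_n}$ with $l_i\leq\lambda_i$ form a $P$-basis of $A\otimes\bigotimes_iZ^{\lambda_i}$. The graded ring associated with the filtration by $h$-degree is $P\otimes_AT$.
\end{lemma}

\begin{proof}
By \eqref{eq:f}, every Laurent coefficient of $f$ at $a_i$ is an element of $P[h_1,\dots,h_n]$ of $h$-degree at most one. So the ring in question is the quotient of $P[h_1,\dots,h_n]$ by $n$ relations, the $i$-th being $h_i^{\lambda_i+1}$ plus terms of $h$-degree at most $\lambda_i$. The leading terms are monic and pairwise coprime, so these relations form a Gr\"obner basis. Both statements follow.
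\end{proof}

Let $L$ be the $A$-module of linear forms $\sum_ig(a_i)h_i$ with $g\in A[u]$. It is spanned by the forms $q_k=\sum_i\psi_k(a_i)h_i$ for $0\leq k<n$, which are the coefficients of
\[
q(u)=\sum_{k<n}q_ku^k=\sum_ih_i\prod_{j\neq i}(u-a_j).
\]
For admissible $A$, these linear forms define elements of $\calB$, because \eqref{eq:f} gives
\begin{equation}\label{eq:L}
\sum_ig(a_i)h_i=\Res(gf)-\sum_ig'(a_i)\gamma_{\lambda_i}.
\end{equation}

\begin{lemma}\label{lem:fusion}
There are monomials $F_1,\dots,F_D$ in $q_0,\dots,q_{n-1}$ which span, over any pointed ring $A$, the $A$-subalgebra of $T$ generated by $L$.
\end{lemma}

\begin{proof}
It suffices to treat $A=A_0$. The coefficient of $h_1^{l_1}\cdots h_n^{l_n}$ in $q(u)^r$ is a multiple of $\prod_i(u-a_i)^{r-l_i}$. Hence, in $T[u]$, the polynomial $q(u)^r$ is divisible by the monic polynomial $\prod_i(u-a_i)^{\max(r-\lambda_i,0)}$. Regard the $q_k$ as indeterminates, and let $J\subset A_0[q_0,\dots,q_{n-1}]$ be the ideal generated by the coefficients of the remainders of these divisions, for all $r\geq1$. The subalgebra generated by $L$ is a quotient of $A_0[q_0,\dots,q_{n-1}]/J$.

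Modulo $\gom$, the latter ring is the quotient of $\mC[q_0,\dots,q_{n-1}]$ by the conditions that $q(u)^r$ be divisible by $u^{\sum_i\max(r-\lambda_i,0)}$. By \cite[Definition 2.2 and Proposition 2.1]{FeFe}, this quotient has dimension $D$. Let $F_1,\dots,F_D$ be a basis consisting of monomials. The ideal $J$ is homogeneous both for the polynomial degree in the $q_k$ and for the grading with $\deg q_k=k$ and $\deg a_i=-1$. The graded Nakayama lemma, applied in each polynomial degree, shows that the $F_\beta$ span $A_0[q_0,\dots,q_{n-1}]/J$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sl2}}

After inverting $\Delta$, the module $L$ contains every $h_i$. So the $D$ elements $F_\beta$ span $T[\Delta^{-1}]$, and therefore form a basis of it. By \eqref{eq:L} they also define elements of $\calB$. By Lemma \ref{lem:monomials}, these form a basis of $\calE[\Delta^{-1}]$ over $P[\Delta^{-1}]$ which is adapted to the filtration by $h$-degree.

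We claim that, for every prime factor $\pi$ of $\Delta$, the $F_\beta$ form a basis of $\Pi\otimes_P\calE$ over the discrete valuation ring $\Pi=P_{(\pi)}$. Granting this, the coordinates of any element of $\calE$ lie in $P[\Delta^{-1}]\cap\bigcap_\pi P_{(\pi)}=P$. Hence $\calE=\bigoplus_\beta P\,F_\beta\subset\calB$, and the theorem follows, normality being given by Theorem \ref{thm:main}.

To prove the claim we use the notation of Section \ref{ssec:generic}. Set
\[
s_0=h_1+h_2,\qquad s_1=(a_2-a_1)h_2,\qquad\nu_j=\lambda_1+\lambda_2-2j\quad(0\leq j\leq\min(\lambda_1,\lambda_2)).
\]
A polynomial $g\in A'[u]$ can be prescribed freely modulo $(u-a_1)(u-a_2)$ and modulo each $u-a_i$ with $i\geq3$. Hence $s_0,s_1,h_3,\dots,h_n$ lie in $A'\otimes_AL$. Let $G_1,G_2,\dots$ be the monomials
\[
s_1^{\,j}\,s_0^{\,r}\,h_3^{l_3}\cdots h_n^{l_n}\qquad\big(0\leq j\leq\min(\lambda_1,\lambda_2),\quad0\leq r\leq\nu_j,\quad0\leq l_i\leq\lambda_i\big).
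\]
The Clebsch--Gordan identity
\[
\sum_j\sum_{r=0}^{\nu_j}z^{j+r}=(1+z+\dots+z^{\lambda_1})(1+z+\dots+z^{\lambda_2})
\]
shows that in each $h$-degree there are as many $G_\alpha$ as $F_\beta$. In particular there are $D$ of them.

\medskip

We first show that the images of the $G_\alpha$ form a basis of $\calE_\Bbbk=\prod_jZ_\Bbbk^{\nu_j}$ over $P_\Bbbk=\Bbbk\otimes_AP$. With $b=\{1,2\}$, in $A'\otimes_A\calB$ we have
\[
s_0=\Res_b(f),\qquad s_1=\Res_b\big((u-a_1)f\big)-\gamma_{\lambda_1}-\gamma_{\lambda_2},\qquad h_i=\Res_{\{i\}}(f)\quad(i\geq3).
\]
So, on the factor $Z_\Bbbk^{\nu_j}$, the elements $s_0,h_3,\dots,h_n$ become the residues of $f$ at the $n-1$ distinct points $a_1,a_3,\dots,a_n$ of $\Bbbk$. The element $s_1$ becomes the constant $\tau_j=\gamma_{\nu_j}-\gamma_{\lambda_1}-\gamma_{\lambda_2}$, and these constants are distinct.

The decomposition $\calK=R_-\oplus\calO$ over $\Bbbk$ depends only on the set of points, and hence so does the ring $P_\Bbbk$. Lemma \ref{lem:monomials}, applied to these $n-1$ points, shows that the monomials $s_0^rh_3^{l_3}\cdots h_n^{l_n}$ with $r\leq\nu_j$ and $l_i\leq\lambda_i$ form a $P_\Bbbk$-basis of $Z_\Bbbk^{\nu_j}$. Since $\nu_j$ decreases with $j$, the elements
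\[
(s_1-\tau_0)\cdots(s_1-\tau_{j-1})\,s_0^{\,r}\,h_3^{l_3}\cdots h_n^{l_n}\qquad(r\leq\nu_j,\ l_i\leq\lambda_i)
\]
are obtained from the $G_\alpha$ by a unitriangular substitution. For fixed $j$ they vanish on the factors of index less than $j$, and give a basis of the factor of index $j$. So together they form a basis of $\calE_\Bbbk$, and so do the $G_\alpha$.

By Theorem \ref{thm:main}, the $\Pi$-module $\Pi\otimes_P\calE$ is finite and torsion-free, hence free of rank $D$. We have just seen that the $G_\alpha$ are linearly independent modulo $\pi$. By Nakayama's lemma they form a basis of it.

\medskip

Now write $G_\alpha=\sum_\beta\Gamma_{\alpha\beta}F_\beta$ in $\calE[\Delta^{-1}]$. The entries of $\Gamma^{-1}$ lie in $\Pi$, because $F_\beta\in\calE$. On the other hand, $\Gamma$ is block triangular with respect to the $h$-degree, with square diagonal blocks. By Lemma \ref{lem:monomials}, these blocks express the $G_\alpha$ in terms of the $F_\beta$ in $T[\Delta^{-1}]$. Their entries lie in $A'$ by Lemma \ref{lem:fusion}, since the $G_\alpha$ are products of elements of $A'\otimes_AL$. Hence $\det\Gamma\in A'\subset\Pi$, so $\Gamma^{-1}$ is invertible over $\Pi$. Thus the $F_\beta$ form a basis of $\Pi\otimes_P\calE$, which proves the claim. \qed

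\end{document}
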